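\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tO}{\widetilde{\Omega}}

\begin{document}

\begin{center}
{\large\bf The minimal weight of weak Jacobi forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
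We prove that, for every even positive definite lattice of rank $n$, the minimal weight of weak Jacobi forms is linear in the index up to an error of at most $n$. For an even unimodular lattice, and more generally for the dual of an even lattice, a non-zero form of index $m$ has weight at least $-nm/2$. This bound is attained in some positive index if and only if the even lattice has a root system of full rank. For the duals of $D_n$, $E_6$ and $E_7$ we identify the whole ring of invariant forms with a ring from the classical invariant theory of binary forms, cubic surfaces and plane quartics.
\end{abstract}

\section{Introduction}

Weak Jacobi forms \cite{EZ} can have negative weight. How negative it can be is a basic question about the ring they form: the answer tells us where the generators of each index begin, and how many terms of the $q$-expansion determine a form. For irreducible root lattices other than $E_8$, the best bound linear in the index can be read off from Wirthm\"uller's polynomial generators \cite{Wir}. For $E_8$ there are no such generators \cite{WangE8}. Sun and Wang conjectured that in this case the weight $k$ and the index $m$ satisfy $k\ge-4m$ \cite{SW}. Sakai proved the conjecture by identifying the Weyl invariant forms with the joint covariants of a binary quartic and a binary sextic, where $k+4m$ becomes the order \cite{Sakai}.

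Much less is known for other lattices. Rank two was settled by Wang and Williams \cite{WW}. Invariant weak forms have been determined in index at most three for the Leech lattice \cite{SWLeech} and in index two for $D_{8d}^+$ \cite{LWZ}. General lower bounds come from the covering radius \cite{SWLeech,WW} or from diagonal sublattices \cite{LW}, and they are not sharp in general.

In this paper we study the question for all lattices. Let $L$ be even of rank $n$, and let $\kappa_L(m)$ be the minimal weight in index $m$. Our first main theorem (Theorem~\ref{thm:linear}) states that there is a real number $\mu(L)$ with
\begin{align}
-\mu(L)\,m\ \le\ \kappa_L(m)\ \le\ -\mu(L)\,m+n\qquad\text{for all }m\ge1.
\end{align}
Thus the forms of any one index bound the weights in every index. If $L$ is unimodular, the forms of index one are the multiples of the theta function, and we obtain
\begin{align}\label{eq:bound0}
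\omega:=k+\frac{nm}{2}\ \ge\ 0.
\end{align}
The same inequality holds for the dual $M^*$ of any even lattice $M$ (Theorem~\ref{thm:bound}). The conjecture of Sun and Wang is the case $M=E_8$.

The second main theorem (Theorem~\ref{thm:roots}) decides when equality occurs. A non-zero form for $M^*$ with $m>0$ and $\omega=0$ exists if and only if the roots of $M$ span $\bbR^n$. In particular, \eqref{eq:bound0} is sharp for $D_{8d}^+$ and for all 23 Niemeier lattices with roots. The theorem also shows that every form with $\omega=0$ satisfies one explicit differential equation of first order.

The third main theorem (Theorem~\ref{thm:iso}) shows that Sakai's isomorphism belongs to a series, which becomes visible when root lattices are replaced by their duals. The Weyl invariant forms for $E_6^*$ and $E_7^*$ are the contravariants of a cubic surface and of a plane quartic, and $\omega$ is their class. The forms for $D_n^*$ invariant under signed permutations are the joint invariants of binary forms of degrees $n$ and $4$. All these rings are therefore finitely generated.

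We end this section with some remarks on the methods and their origins.

We use a Jacobi form as a singular weight in the $L^2$ norm of theta functions. Berndtsson's positivity theorem \cite{Ber} controls how this norm varies over the modular curve, and an argument from the work of Ein and Lazarsfeld \cite{EL} provides a theta function of finite norm. The resulting inequality is an analogue of the Waldschmidt--Skoda inequality for polynomials with prescribed zeros \cite{Sko}. In the case of equality the norm is constant. Hodge theory then yields a period which is a modular form of weight two, and its vanishing forces the roots to span. This last step is in the spirit of Venkov's treatment of the Niemeier lattices \cite{Ven}.

Theorem~\ref{thm:iso} rests on the classical period map of a del Pezzo surface with an anticanonical curve \cite{Loo,Mer}. Such surfaces were related to Jacobi forms for the root lattices $E_6$ and $E_7$ in \cite{Wir,SakaiEn}. Their invariants were related to products of roots in \cite{CGL}, following Coble.

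We do not compute $\mu(L)$ for unimodular lattices whose roots fail to span. For them we prove that no form lies on the bound \eqref{eq:bound0}, but not that $\mu(L)<n/2$.

\section{Weak Jacobi forms}

This section fixes notation and collects some standard facts.

A lattice is a discrete subgroup $L\subset\bbR^n$ of rank $n$ with rational inner products. We write $L^*$ for its dual and $L(m)$ for $L$ with the inner product multiplied by $m$. A root of an even lattice is a vector $\alpha$ with $\alpha^2=2$. For $\tau\in\bbH$ we put $y=\operatorname{Im}\tau$ and $q=e^{2\pi i\tau}$.

\begin{dfn}\label{def:J}
Let $k\in\bbZ$ and $m\in\bbZ_{\ge0}$, with $L(m)$ integral. A weak Jacobi form for $L$ of weight $k$ and index $m$ is a holomorphic function $\varphi$ on $\bbH\times\bbC^n$ with an expansion $\varphi=\sum_{j\ge0}\varphi_j(z)q^j$ such that
\begin{align}
\varphi(\tau,z+\tau\alpha+\beta)
&=(-1)^{m(\alpha^2+\beta^2)}e^{-m\pi i(\tau\alpha^2+2z\cdot\alpha)}\varphi(\tau,z),\label{eq:ell}\\
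\varphi\Bigl(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\Bigr)
&=(c\tau+d)^k\exp\Bigl(\frac{m\pi i\,cz^2}{c\tau+d}\Bigr)\varphi(\tau,z)\label{eq:mod}
\end{align}
for $\alpha,\beta\in L$ and $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\bbZ)$. The space of these forms is denoted by $J^L_{k,m}$.
\end{dfn}

The sign in \eqref{eq:ell} is trivial if $L(m)$ is even. By \eqref{eq:mod} we have $\varphi(\tau,-z)=(-1)^k\varphi(\tau,z)$. We impose no Weyl invariance until Section~\ref{sec:inv}.

Let $L$ be even and put $A_\tau=\bbC^n/(\tau L+L)$. The entire functions of $z$ satisfying \eqref{eq:ell} with $m=1$ form a space $\cT_\tau$ of dimension $\det L$. They are the sections of an ample line bundle on $A_\tau$. One of them is
\begin{align}
\Theta_L(\tau,z)=\sum_{\alpha\in L}q^{\alpha^2/2}e^{2\pi i\alpha\cdot z}.
\end{align}

\begin{prop}\label{prop:basis}
Let $L$ be even. The $\bbC[E_4,E_6]$-module $J^L_{*,1}$ has a homogeneous basis $e_1,\dots,e_{\det L}$. The functions $e_j(\tau,\cdot)$ form a basis of $\cT_\tau$ for every $\tau$, and their $q^0$-terms are linearly independent.
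\end{prop}

For the freeness and the $q^0$-terms see \cite[Section~2]{WW}. The remaining assertion holds because the theta coefficients of a basis have as determinant a non-zero multiple of a power of $\eta$. This is \cite[Theorem~3.4]{Gan}, or \cite[Section~2]{LWZ}, applied to the even and the odd forms. If $L$ is unimodular, the basis consists of $\Theta_L$, which has weight $n/2$.

Let $R$ be an irreducible root system of type $A$, $D$ or $E$, of rank $n$ and Coxeter number $h$. We also write $R$ for its root lattice. There are $nh/2$ positive roots, and $\sum_{\alpha>0}(\alpha\cdot z)^2=hz^2$. Hence, with $\vartheta_1$ the odd Jacobi theta function,
\begin{align}\label{eq:Phi}
\Phi_R=\prod_{\alpha>0}\frac{\vartheta_1(\alpha\cdot z,\tau)}{\eta(\tau)^3}\ \in\ J^{R^*}_{-nh/2,\,h}.
\end{align}

The following form of Zarhin's quaternion trick reduces questions about dual lattices to unimodular ones.

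\begin{lem}\label{lem:zarhin}
For every even lattice $M$ there is an even unimodular lattice $U$ with $M^8\subset U\subset(M^*)^8$.
\end{lem}
\begin{proof}
Put $d=\det M$. Writing $2d-1$ as a sum of four squares, we obtain an integral $4\times4$ matrix $Q$ with $Q^{\mathsf T}Q=(2d-1)I$. Let $U$ consist of the pairs $(x,Qx+\beta)$ with $x\in(M^*)^4$ and $\beta\in M^4$. Such a pair has norm $2dx^2+2Qx\cdot\beta+\beta^2\in2\bbZ$. Since $[U:M^8]=d^4$, we have $\det U=1$.
\end{proof}

\section{Norms of theta functions and lower bound}

\subsection{Weighted norms}

In this subsection we attach a family of norms to a Jacobi form. Let $L$ be even and let $0\ne\varphi\in J^L_{k,m}$ with $m>0$. For $0\le\epsilon<1$ put
\begin{align}
p=\frac{2\pi|\operatorname{Im}z|^2}{y},\qquad
w=\frac{1-\epsilon}{m}\log|\varphi|^2+\epsilon p.
\end{align}
The function $p$ is convex in $(y,\operatorname{Im}z)$, so $p$ and $w$ are plurisubharmonic on $\bbH\times\bbC^n$. For $f\in\cT_\tau$ the function $|f|^2e^{-w}$ descends to $A_\tau$. Using the Lebesgue measure of $\bbC^n$ we define
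\begin{align}
\|f\|^2_\tau=\int_{A_\tau}|f|^2e^{-w},\qquad
N_j(\tau)=\inf\Bigl\{\bigl\|\textstyle\sum_ia_ie_i\bigr\|_\tau^2\ \Big|\ a_i\in\bbC,\ a_j=1\Bigr\}.
\end{align}
The value $\infty$ is allowed. Let $k_j$ be the weight of $e_j$.

\begin{lem}\label{lem:N}
The functions $N_j$ have the following properties.
\begin{enumerate}
\item[$(1)$] The function $-\log N_j$ is subharmonic on $\bbH$ or identically $-\infty$.
\item[$(2)$] The function $y^{\nu_j}/N_j$ is $\SL_2(\bbZ)$-invariant, where $\nu_j=n-k_j+(1-\epsilon)k/m$.
\item[$(3)$] For large $y$, $N_j$ is bounded below by a positive constant.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We use the following theorem \cite[Theorem~1.2]{Ber}. Given a proper holomorphic submersion with K\"ahler total space, and a line bundle $\cL$ with a smooth semipositive metric, the spaces $H^0(K\otimes\cL)$ of the fibres form a bundle whose $L^2$ metric is Nakano semipositive. In particular, the logarithm of the norm of a holomorphic section of the dual bundle is plurisubharmonic.

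The family of the $A_\tau$ over $\bbH$ has the K\"ahler form $i\partial\bar\partial(p-\log y)$. Its relative canonical bundle is trivialized by $dz=dz_1\wedge\dots\wedge dz_n$. For $\delta>0$ replace $w$ by
\begin{align*}
w_\delta=\frac{1-\epsilon}{m}\log\bigl(|\varphi|^2+\delta e^{mp}\bigr)+\epsilon p.
\end{align*}
This function is smooth and plurisubharmonic, and $w_\delta-p$ is periodic, so the theorem applies. The corresponding function $1/N_{j,\delta}$ is the squared norm of the $j$th element of the dual basis. Hence $-\log N_{j,\delta}$ is subharmonic.

As $\delta$ decreases to $0$, the norms increase to $\|\cdot\|_\tau$. For fixed $\tau$ and $C$, the sets of vectors with $a_j=1$ and squared $\delta$-norm at most $C$ are compact and nested. Therefore $N_{j,\delta}$ increases to $N_j$, and (1) follows.

(2) Under a modular transformation, $|e_i|^2$ acquires the factor $|c\tau+d|^{2k_i}$, the weight $e^{-w}$ the factor $|c\tau+d|^{-2(1-\epsilon)k/m}$, and the measure the factor $|c\tau+d|^{-2n}$. The exponential factors cancel. After rescaling the $a_i$ with $i\ne j$, we see that $N_j$ acquires the factor $|c\tau+d|^{-2\nu_j}$, as does $y^{\nu_j}$.

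(3) Take a ball in $\bbC^n$ which embeds in $A_\tau$ for all $y\ge1$. On this ball $w$ is bounded above for $y\ge1$, and the $e_i$ converge uniformly to linearly independent functions as $y\to\infty$. Hence $\|\sum a_ie_i\|_\tau^2\ge c\sum|a_i|^2$ for large $y$, with $c>0$.
\end{proof}

\begin{lem}\label{lem:finite}
If $\epsilon>0$, then some $N_j$ is not identically $\infty$.
\end{lem}
\begin{proof}
We argue as in \cite{EL}. Choose $\tau$ with $\varphi(\tau,\cdot)\not\equiv0$, and let $D$ be its divisor on $A_\tau$. Let $\cL$ be the line bundle with $H^0(\cL)=\cT_\tau$, and let $\mathcal I$ be the multiplier ideal of $\frac{1-\epsilon}{m}D$. The elements of finite norm in $\cT_\tau$ form the space $H^0(\cL\otimes\mathcal I)$.

The class $\cL-\frac{1-\epsilon}{m}D\equiv\epsilon\cL$ is ample. By Nadel's theorem \cite[Section~9.4]{Laz}, the sheaf $\cL\otimes\mathcal I\otimes P$ has no higher cohomology for $P\in\mathrm{Pic}^0(A_\tau)$. So its $h^0$ is an Euler characteristic and does not depend on $P$. If this number were zero, the Fourier--Mukai transform of $\cL\otimes\mathcal I$ would vanish. This is impossible, since the transform is an equivalence \cite{Muk}.
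\end{proof}

\subsection{Lower bound}

We now prove the first main theorem. For even $L$ put
\begin{align}
\kappa_L(m)=\min\{k\mid J^L_{k,m}\ne0\},\qquad
\mu(L)=\sup_{m\ge1}\frac{-\kappa_L(m)}{m}.
\end{align}

\begin{thm}\label{thm:linear}
Let $L$ be an even lattice of rank $n$. For all $m,s\ge1$ we have
\begin{align}\label{eq:ms}
\frac{\kappa_L(m)}{m}\ \ge\ \frac{\kappa_L(s)-n}{s}.
\end{align}
Equivalently, $-\mu(L)\,m\le\kappa_L(m)\le-\mu(L)\,m+n$ for all $m\ge1$.
\end{thm}
\begin{proof}
Let $0\ne\varphi\in J^L_{k,m}$ and $0<\epsilon<1$. Choose $j$ as in Lemma~\ref{lem:finite}, and suppose that $\nu_j<0$. Since $-\log y$ is subharmonic, so is $\nu_j\log y-\log N_j$. By Lemma~\ref{lem:N} this function is $\SL_2(\bbZ)$-invariant and tends to $-\infty$ at the cusp. It therefore attains a maximum on $\bbH$ without being constant, which is impossible.

Hence $(1-\epsilon)k/m\ge k_j-n\ge\kappa_L(1)-n$. Letting $\epsilon\to0$ gives the case $s=1$. For general $s$, apply this case to $\varphi^s$, which has weight $sk$ and index $m$ for the lattice $L(s)$.
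\end{proof}

\begin{thm}\label{thm:bound}
Let $M$ be an even lattice of rank $n$. Every non-zero element of $J^{M^*}_{k,m}$ satisfies $k\ge-nm/2$.
\end{thm}
\begin{proof}
Forms of index $0$ are modular forms, so let $m>0$. If $M$ is unimodular, then $\kappa_M(1)=n/2$ and \eqref{eq:ms} gives the claim. In general, take $U$ as in Lemma~\ref{lem:zarhin}. For $0\ne\varphi\in J^{M^*}_{k,m}$ the product
\begin{align}\label{eq:psi}
\psi=\varphi(\tau,z^{(1)})\cdots\varphi(\tau,z^{(8)})
\end{align}
lies in $J^U_{8k,m}$. Hence $8k\ge-8nm/2$.
\end{proof}

Dividing by a power of $\Delta=\eta^{24}$, we obtain a bound on the vanishing order.

\begin{cor}
An element of $J^{M^*}_{k,m}$ is zero if its $q^j$-terms vanish for all $j\le(2k+nm)/24$.
\end{cor}

\section{Forms on the bound and root systems}

In this section we analyse equality in Theorem~\ref{thm:bound}. We use the normalized derivatives
\begin{align*}
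f'=\frac1{2\pi i}\frac{\partial f}{\partial\tau},\qquad
\nabla=\frac1{2\pi i}\Bigl(\frac{\partial}{\partial z_1},\dots,\frac{\partial}{\partial z_n}\Bigr),\qquad
\nabla_u=u\cdot\nabla.
\end{align*}
In the first two subsections, $U$ is an even unimodular lattice of rank $n$, $\Theta=\Theta_U$, and $\psi$ is a non-zero element of $J^U_{-nm/2,m}$ with $m>0$. Since $8$ divides $n$, the function $\psi$ is even in $z$. Its $q^0$-term $\psi_0$ is non-zero, for otherwise $\psi/\Delta$ would contradict Theorem~\ref{thm:bound}.

\subsection{Constancy of the norm}

We shall use a theorem of Hacon \cite{Hac}: if an effective divisor $D$ on an abelian variety represents $m$ times a principal polarization and has no component of multiplicity $\ge m$, then $D/m$ is log terminal. That is, $|f|^{-2/m}$ is locally integrable for local equations $f$ of $D$.

\begin{lem}\label{lem:const}
For all but countably many $\tau$, the function $|\psi(\tau,\cdot)|^{-2/m}$ is locally integrable. The integral
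\begin{align}
N=\int_{A_\tau}|\Theta|^2|\psi|^{-2/m}
\end{align}
is finite and independent of $\tau$.
\end{lem}
\begin{proof}
Let $\tau$ be such that $\psi(\tau,\cdot)\not\equiv0$ and $\tau$ is not imaginary quadratic. The N\'eron--Severi group of $A_\tau$ is then the group of self-adjoint endomorphisms of $U$, with $\Theta$ corresponding to the identity.

Suppose that the divisor $D$ of $\psi(\tau,\cdot)$ has a component $D_1$ of multiplicity $\ge m$, and let $P$ be the class of $D_1$. Both $P$ and $1-P$ are positive semidefinite. The eigenvalues of $P$ are thus algebraic integers with all conjugates in $[0,1]$, so they equal $0$ or $1$. Hence $P$ is the projection onto $U_1\ne0$ for an orthogonal decomposition $U=U_1\oplus U_2$. It follows that $D_1$ is the pull-back of a translate of the theta divisor of the first factor, and that $D-mD_1$ is a pull-back from the second factor. The translation is determined by $D$ and $U_1$. As $\psi$ is even, it is a $2$-torsion point $a$.

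There are finitely many pairs $(U_1,a)$. If the above happens for uncountably many $\tau$, then one pair occurs for all $\tau$, by the identity theorem. By \eqref{eq:mod} the point $a$ is fixed by $\SL_2(\bbZ)$, so $a=0$. Then $\psi/\Theta_{U_1}^m$ is a weak Jacobi form for $U_2$ of index $m$ and weight less than $-nm/2$. (If $U_2=0$, it is a modular form of negative weight.) This contradicts Theorem~\ref{thm:bound}. Hacon's theorem now gives the first assertion.

The integral $N$ is the function $N_1$ of Lemma~\ref{lem:N} for $\epsilon=0$, and $\nu_1=0$. We have just seen that it is not identically $\infty$. So $-\log N$ descends to a subharmonic function on $\SL_2(\bbZ)\backslash\bbH\cong\bbC$ which is bounded above. Such a function is constant.
\end{proof}

\subsection{A closed holomorphic form}

In this subsection we translate Lemma~\ref{lem:const} into Hodge theory.

Let $B$ be the compact modular curve of full level $3$. The $A_\tau$ form a semiabelian scheme $\cA\to B$ whose fibre at each cusp is the torus $\bbC^n/U$. Near the fibre at $\infty$, local coordinates are $q^{1/3}$ and $z$. The factor of automorphy of weight $-n/2$ and index $1$ defines a line bundle on $\cA$, and $\psi$ is a section of its $m$th power. These data are algebraic, since the theta coefficients of $\psi$ are modular forms meromorphic at the cusps. With $t$ the fibre coordinate of the line bundle, put
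\begin{align}
Y=\{t^m=\psi,\ t\ne0\},\qquad \Omega=\frac{\Theta\,dz}{t}.
\end{align}
Thus $Y$ is a finite \'etale cover of $\cA\setminus\{\psi=0\}$, possibly disconnected. It is smooth over $B$, and $\Omega$ is a relative $n$-form. Every fibre $Y_b$ is non-empty, because $N<\infty$ and $\psi_0\ne0$, and $\Omega$ is non-zero on it. The group $\SL_2(\bbZ/3)$ acts on $Y$ and preserves $\Omega$. Its element $-1$ acts by $(\tau,z,t)\mapsto(\tau,-z,t)$. The covering group $\mu_m$ acts on $\Omega$ by a character $\chi$.

Choose a smooth projective $\mu_m$-equivariant compactification $X$ of $Y$, with a morphism $\pi:X\to B$ that factors through a compactification of $\cA$. We may assume that $Z=X\setminus Y$, together with the singular fibres, is a divisor with simple normal crossings.

\begin{lem}\label{lem:closed}
For general $b$, the $\chi$-eigenspace of $H^{n,0}(X_b)$ is spanned by $\Omega$. There is a holomorphic $n$-form $\tO$ on $X$ which restricts to $\Omega$ on the fibres of $Y$, has character $\chi$, and is invariant under $z\mapsto-z$.
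\end{lem}
\begin{proof}
For general $b$, the holomorphic $n$-forms on $X_b$ are the square integrable holomorphic $n$-forms on $Y_b$. One of character $\chi$ is of the shape $f\,dz/t$. Here $f$ is locally square integrable, so it extends across $\psi=0$ and lies in $\cT_\tau=\bbC\Theta$. Together with $N<\infty$, this proves the first assertion.

Let $\langle\,,\rangle$ be the flat Hermitian intersection form on $H^n(X_b)$, and let $\dot\Omega$ be the Gauss--Manin derivative of the holomorphic section $\Omega$. By Lemma~\ref{lem:const}, $\langle\Omega,\Omega\rangle$ is constant. Applying $\partial$ and $\partial\bar\partial$ gives
\begin{align*}
\langle\dot\Omega,\Omega\rangle=0,\qquad\langle\dot\Omega,\dot\Omega\rangle=0.
\end{align*}
The class $\dot\Omega$ is primitive, has character $\chi$, and lies in $H^{n,0}\oplus H^{n-1,1}$. By the first equation it is of type $(n-1,1)$. By the second and the Hodge--Riemann relations it is zero.

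So $\Omega$ is a global flat section over a Zariski open subset of $B$. By the global invariant cycle theorem \cite[Th\'eor\`eme~4.1.1]{Del}, every such section comes from $H^n(X,\bbC)$. We take the $(n,0)$-part of a preimage, project it to the $\chi$-eigenspace, and average over the birational involution $z\mapsto-z$.
\end{proof}

\begin{prop}\label{prop:pde}
The form $\tO$ is the contraction of $t^{-1}d\tau\wedge dz$ with the vector field
\begin{align}
V=\Theta\,\frac{\partial}{\partial\tau}-\frac1{2\pi i}\sum_{j=1}^n\frac{\partial\Theta}{\partial z_j}\frac{\partial}{\partial z_j},
\end{align}
and
\begin{align}\label{eq:pdeU}
\Theta\psi'+m\Theta'\psi=\nabla\Theta\cdot\nabla\psi.
\end{align}
\end{prop}
\begin{proof}
We can write $\tO$ as such a contraction with $V=\Theta\,\partial_\tau+\sum_jv_j\partial_{z_j}$, where the $v_j$ are holomorphic on $\bbH\times\bbC^n$ away from $\psi=0$. The forms $\tO\wedge dz_j=\pm v_jt^{-1}d\tau\wedge dz$ are locally square integrable, since $\tO$ is holomorphic on $X$. So the $v_j$ are holomorphic everywhere.

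The vector field $V/\Theta$ is invariant under $z\mapsto z+\tau\alpha+\beta$. This means that $v/\Theta$ increases by $\alpha$, while $\nabla\Theta/\Theta$ decreases by $\alpha$. Hence the components of $v+\nabla\Theta$ lie in $\cT_\tau=\bbC\Theta$. They are odd in $z$, so they vanish.

A holomorphic form on a projective manifold is closed, so $V/t$ has divergence zero. By the heat equation $\sum_j\partial_{z_j}^2\Theta=4\pi i\,\partial_\tau\Theta$, the divergence of $V$ is $-\partial_\tau\Theta$. Therefore
\begin{align}\label{eq:Vt}
V(\log t)=-\partial_\tau\Theta,
\end{align}
which is \eqref{eq:pdeU}.
\end{proof}

A square integrable holomorphic $n$-form on a smooth $n$-dimensional variety extends to any normal crossing compactification and pulls back to zero on the boundary. Its complex conjugate therefore defines a cohomology class with compact support. This class is independent of the compactification, since any two are dominated by a third. We denote the class attached to $(Y_b,\Omega)$ by $c_b\in H^n_c(Y_b,\bbC)$. It satisfies
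\begin{align}\label{eq:nonzero}
\int_{Y_b}\Omega\wedge c_b=\int_{Y_b}\Omega\wedge\overline\Omega\ne0.
\end{align}
The next lemma shows that these classes fit together over all of $B$, including the cusps.

\begin{lem}\label{lem:sigma}
There is a smooth closed $n$-form $\sigma$ on $Y$, with compact support and invariant under $\SL_2(\bbZ/3)$, whose restriction to $Y_b$ represents $c_b$ for every $b\in B$.
\end{lem}
\begin{proof}
We first show that $\tO$ pulls back to zero on every component $E$ of $Z$.

Suppose that $E$ dominates $B$. Near a general point of $E$, the functions $\tau,z_j,t$ are holomorphic, and $t$ vanishes on $E$. By \eqref{eq:Vt},
\begin{align*}
\frac{dt}{t}\wedge\tO=-\partial_\tau\Theta\,\frac{d\tau\wedge dz}{t}.
\end{align*}
The right side has no pole along $E$, by the local integrability in Lemma~\ref{lem:const}. The residue of the left side is a positive multiple of $\tO|_E$. Hence $\tO|_E=0$.

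Suppose that $E$ lies in a fibre $X_b$. The sheaves $R^i\pi_*K_X$ are torsion free \cite[Theorem~2.1]{Kol}, so the spaces $H^0(X_b,K_{X_b})$ form a vector bundle on $B$. By Lemma~\ref{lem:closed} its $\chi$-part has rank one. By adjunction, $H^0(X_b,K_{X_b})$ contains the direct sum of the spaces $H^0(E',K_{E'})$ over all components $E'$ of $X_b$. The restriction of $\tO$ to the components meeting $Y$ is already a non-zero element of the $\chi$-part. So its restriction to the remaining components is zero.

It follows that the conjugate of $\tO$ defines a class in $H^n(X,Z;\bbC)=H^n_c(Y,\bbC)$, which restricts to $c_b$ on each fibre. Take a representative with compact support. Since $c_b$ depends only on $(Y_b,\Omega)$, we may average it over $\SL_2(\bbZ/3)$.
\end{proof}

\subsection{Roots}

We can now prove the second main theorem.

\begin{thm}\label{thm:roots}
Let $M$ be an even lattice of rank $n$. The following conditions are equivalent:
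\begin{enumerate}
\item[$\mathrm{(i)}$] $J^{M^*}_{-nm/2,\,m}\ne0$ for some $m>0$.
\item[$\mathrm{(ii)}$] The roots of $M$ span $\bbR^n$.
\end{enumerate}
Moreover, every $\varphi\in J^{M^*}_{-nm/2,\,m}$ satisfies
\begin{align}\label{eq:pdeM}
\Theta_M\varphi'+m\Theta_M'\varphi=\nabla\Theta_M\cdot\nabla\varphi.
\end{align}
\end{thm}
\begin{proof}
Assume (ii). Let $R_i$ be the irreducible components of the root system, and let $m$ be a common multiple of their Coxeter numbers $h_i$. By \eqref{eq:Phi}, the product $\prod_i\Phi_{R_i}^{m/h_i}$ is a form for $M^*$ of weight $-nm/2$ and index $m$. This proves (i).

Now let $0\ne\varphi\in J^{M^*}_{-nm/2,m}$ with $m>0$. Equation \eqref{eq:pdeM} holds for $\varphi$ if and only if it holds for $\varphi^2$, so we may assume that $M^*(m)$ is even. We apply the preceding subsections to the lattice $U$ of Lemma~\ref{lem:zarhin} and the product $\psi$ in \eqref{eq:psi}.

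The function $\psi$ is invariant under the translations $z\mapsto z+\beta$ with $\beta\in(M^*)^8$. The average of $\Theta_U$ over these translations is $\Theta_{M^8}$. Hence \eqref{eq:pdeU} remains true with $\Theta$ replaced by $\Theta_{M^8}$. Setting $z^{(1)}=\dots=z^{(8)}$ gives \eqref{eq:pdeM}.

Suppose that (ii) fails. Choose a non-zero $u\in\bbR^{8n}$ orthogonal to all roots of $M^8$, and put
\begin{align}
F=\frac1m\log\psi,\qquad H=\nabla_u^2F-\frac{u^2}{12}E_2,
\end{align}
where $E_2=1-24q-\cdots$. Differentiating \eqref{eq:ell} and \eqref{eq:mod} twice shows that $H$ transforms with weight $2$ and index $0$. It is holomorphic away from $\psi=0$, also at $q=0$. Consider
\begin{align}
I(\tau)=\int_{Y_\tau}H\Omega\wedge\sigma.
\end{align}
This function is smooth because $\sigma$ has compact support. The form $d\tau\wedge H\Omega$ is holomorphic of top degree, so its product with $\sigma$ is closed. Hence $I\,d\tau$ is closed, that is, $I$ is holomorphic. By the invariance of $\sigma$, it has weight $2$ for $\SL_2(\bbZ)$.

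A neighbourhood of $Y_\infty\cap\operatorname{supp}\sigma$ in $Y$ is the product of a disc and an open subset of $Y_\infty$, the second projection being given by $z$. As $\sigma$ is closed, its restrictions to the slices are cohomologous with compact support. So $I$ is holomorphic at the cusp, and its $q$-expansion is obtained by pairing the $q$-expansion of $H\Omega$ with $c_\infty$. There are no non-zero modular forms of weight $2$, so
\begin{align}\label{eq:I0}
I=0.
\end{align}

We now compute the coefficient of $q$. Write $F=F_0+qF_1+\cdots$, and similarly for $H$ and $\Omega$. Thus $\Omega_0=e^{-F_0}dz$. With sums over the roots of $M^8$, put
\begin{align*}
\rho=\sum_\alpha e^{2\pi i\alpha\cdot z},\qquad
\xi=\sum_\alpha e^{2\pi i\alpha\cdot z}\,\nabla_\alpha.
\end{align*}
Let $\tilde\rho$ be the sum of $e^{2\pi i\alpha\cdot z}$ over the roots of $U$ outside $M^8$. The $q^1$-term of \eqref{eq:pdeU} for $\Theta_{M^8}$ reads $F_1=\xi F_0-\rho$. The vector field $\xi$ has divergence $2\rho$. It commutes with $\nabla_u$, and $\nabla_u\rho=0$. Writing $\mathrm{Lie}_\xi$ for the Lie derivative, we obtain
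\begin{align*}
\Omega_1&=(\rho+\tilde\rho-F_1)\Omega_0=\mathrm{Lie}_\xi\Omega_0+\tilde\rho\,\Omega_0,\\
H_1&=\nabla_u^2F_1+2u^2=\xi H_0+2u^2.
\end{align*}
The coefficient of $q$ in $H\Omega$ is therefore
\begin{align}
\mathrm{Lie}_\xi(H_0\Omega_0)+\tilde\rho H_0\Omega_0+2u^2\Omega_0.
\end{align}
The first term is exact, so it pairs to zero with $c_\infty$. The translations by $(M^*)^8$ act on $Y_\infty=\{t^m=\psi_0\ne0\}$, fixing $t$. They preserve $\Omega_0$ and $H_0$, hence also $c_\infty$, while $\tilde\rho$ has average zero. So the second term pairs to zero as well. The third does not, by \eqref{eq:nonzero}. This contradicts \eqref{eq:I0}.
\end{proof}

\begin{cor}
Let $L$ be an even unimodular lattice of rank $n$ whose roots span $\bbR^n$. Then $\mu(L)=n/2$. In particular, each of the $23$ Niemeier lattices with roots satisfies
\begin{align*}
-12m\le\kappa_L(m)\le-12m+24\qquad\text{for all }m\ge1.
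\end{align*}
\end{cor}

\begin{rem}
For these lattices $\kappa_L(1)=-\mu(L)+n$. So the error term $n$ in Theorem~\ref{thm:linear} cannot be lowered in any rank divisible by $8$.
\end{rem}

\section{Classical invariants and isomorphism}\label{sec:inv}

For $E_8$, the number $\omega=k+nm/2$ is the order of a covariant \cite{Sakai}. In this section we give the corresponding interpretation for $R=D_n\ (n\ge4)$, $E_6$ and $E_7$. Let $W$ be the Weyl group for $E_6$ and $E_7$, and the group of all signed permutations for $D_n$. Let $J^{R^*,W}_{*,*}$ be the ring of $W$-invariant weak Jacobi forms for $R^*$.

\subsection{Period map}

In this subsection we recall the geometry that we need. Let $\cP$ be the vector space of pairs of forms $(f,g)$ in $r$ variables given in Table~\ref{tab}, and let $\Disc$ be the discriminant of $f$. When $g$ is linear, the $\SL_r$-invariants of $(f,g)$ are classically called contravariants of $f$, and their degree in $g$ is their class.

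\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
R&r&\deg f&\deg g&C&h&\deg\Disc&d_f&d_g\\ \hline
D_n&2&n&4&v^2=g&2n-2&2n-2&m/2&\omega/2\\
E_6&4&3&1&f=g=0&12&32&\omega+4m/3&\omega\\
E_7&3&4&1&v^2=f,\ g=0&18&27&\omega/2+3m/4&\omega\\ \hline
\end{array}
\]
\caption{The pairs $(f,g)$ and their genus one curves $C$. The last two columns give the degrees in $f$ and $g$ of the invariant attached to a Jacobi form.}\label{tab}
\end{table}

The curve $C$ carries an $\SL_r$-invariant differential. It is obtained from the standard form $\sum_i(-1)^ix_i\,dx_1\cdots\widehat{dx_i}\cdots dx_r$ by dividing by $v$, $fg$ or $vg$, respectively, and taking the residue along $C$ in the last two cases. Write its period lattice as $\varpi(\bbZ\tau+\bbZ)$. This identifies $\mathrm{Pic}^0C$ with $\bbC/(\bbZ\tau+\bbZ)$.

For $E_6$ and $E_7$, the curve $C$ is anticanonical on the del Pezzo surface $S$ given by $f=0$ or $v^2=f$. We restrict line bundles in $K_S^\perp\cong R$ to $C$. For $D_n$, we choose points $p_1,\dots,p_n\in C$ over the zeros of $f$. With $\gamma$ the class of a fibre of $C\to\bbP^1$, we send $(a_i)\in D_n$ to $\sum a_ip_i-\frac12(\sum a_i)\gamma$. In each case we obtain a point
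\begin{align*}
z\in\mathrm{Hom}(R,\mathrm{Pic}^0C)=\bbC^n/(\tau R^*+R^*).
\end{align*}
The pair $(\tau,z)$ is well defined up to the group $\Gamma$ generated by $\SL_2(\bbZ)$, $W$ and the translations. A mirror is a $\Gamma$-translate of the fixed hyperplane of a reflection in $W$.

Let $\cP'\subset\cP$ consist of the pairs of the following three types.
\begin{enumerate}
\item[(a)] The curve $C$ is smooth, $\Disc\ne0$, and for $D_n$ the forms $f$ and $g$ have no common zero.
\item[(b)] The only degeneracy is one node of $S$, or for $D_n$ one double zero of $f$ or one common zero of $f$ and $g$.
\item[(c)] The only degeneracy is that $C$ is irreducible with one node.
\end{enumerate}
The complement of $\cP'$ has codimension at least two, so $\cP'$ is simply connected. The next proposition is a form of the Torelli theorem \cite{Loo,Mer}. We recall the argument.

\begin{prop}\label{prop:period}
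The period map has the following properties.
\begin{enumerate}
\item[$(1)$] Two pairs of type $\mathrm{(a)}$ have the same $(\tau,z)$ modulo $\Gamma$ if and only if they differ by $\SL_r$ and rescalings of $f$ and $g$. There is a holomorphic right inverse with values in $\cP'$ near every $(\tau,z)$ lying on at most one mirror, and near $(q,z)=(0,z)$ for general $z$.
\item[$(2)$] Near a pair of type $\mathrm{(a)}$ we can choose $\tau,z$ holomorphic. Near one of type $\mathrm{(b)}$ we can do so on a double cover whose involution acts on $z$ by a reflection. Near one of type $\mathrm{(c)}$ we can choose $q,z$ holomorphic. In all three cases $\varpi$ and $\Disc/\Phi_R^2$ are holomorphic and non-vanishing near the pair.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For $E_6$ and $E_7$, present $S$ as a blow-up of $\bbP^2$ at points $p_i$ of the cubic $C$, with line class $\ell$ and exceptional classes $\varepsilon_i$. The values of $z$ on $\varepsilon_i-\varepsilon_1$ and on $\ell-\varepsilon_1-\varepsilon_2-\varepsilon_3$ determine the points $p_i$ and the degree three bundle $\ell|_C$, up to a common translation. So they determine $(S,C)$.

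Conversely, any $z$ gives such points and such a bundle. Embed the curve in $\bbP^2$, blow up the points successively on its strict transform, and take the anticanonical model. This construction is holomorphic in the parameters, also for the Tate curve at $q=0$. The singularities of the model are those of the root system $\ker z$.

For $D_n$, the point $z$ likewise determines the $p_i$ and $\gamma$ up to translation. An inverse is given by the Weierstrass equation, with the zeros of $f$ at the points $\wp(\tau,z_i)\in\bbP^1$.

(2) Periods and Abel--Jacobi images vary holomorphically. In type (c) we take $\varpi$ to be the period of the vanishing cycle. In type (b) we pass to the double cover branched along the degeneracy locus. There the node has a simultaneous resolution, or the points $p_i$ can be labelled, and the involution acts by the reflection in the corresponding vector $\alpha$.

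It remains to compare $\Disc$ and $\Phi_R^2$ where they vanish. There $\Disc$ is a local coordinate on $\cP$, and $\Phi_R^2$ is a unit times $(\alpha\cdot z)^2$. As $\alpha\cdot z$ is odd on the double cover, $(\alpha\cdot z)^2$ is a unit times $\Disc^j$ with $j$ odd. Composing with the right inverse shows that $j$ divides $2$. Hence $j=1$.
\end{proof}

\subsection{Isomorphism}

Fix a pair of type (a), a choice of $\varpi,\tau,z$ near it, and a branch of the logarithm of $\Disc/\Phi_R^2$.

\begin{thm}\label{thm:iso}
For $\varphi$ of weight $k$ and index $m$ put $\omega=k+nm/2$ and
\begin{align}\label{eq:iso}
\Psi(f,g)=\varpi^{-\omega}\,\varphi(\tau,z)\left(\frac{\Disc(f)}{\Phi_R(\tau,z)^2}\right)^{m/2h}.
\end{align}
Then $\varphi\mapsto\Psi$ is an isomorphism of rings
\begin{align}
J^{R^*,W}_{*,*}\ \cong\ \bbC[\cP]^{\SL_r}.
\end{align}
The degrees $(d_f,d_g)$ of $\Psi$ are those in Table~$\ref{tab}$.
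\end{thm}
\begin{proof}
Formula \eqref{eq:iso} defines a ring homomorphism to germs of functions on $\cP$. The quotient $\varphi^{2h}/\Phi_R^{2m}$ is $W$-invariant, of weight $2h\omega$ and index $0$. So $\Psi^{2h}$ is independent of all choices and is a single-valued function on the pairs of type (a).

By Proposition~\ref{prop:period}~(2), the right side of \eqref{eq:iso} is holomorphic near every point of $\cP'$. In type (b) this uses the $W$-invariance of $\varphi$, and in type (c) its $q$-expansion. Hence the germ $\Psi$ continues along every path in $\cP'$. It defines a holomorphic function on $\cP'$, and by Hartogs' theorem on $\cP$.

When $(f,g)$ is replaced by $(af,bg)$, the period $\varpi$ is divided by $b^{1/2}$, $ab$ or $a^{1/2}b$ in the three cases. Thus $\Psi^{2h}$ is $\SL_r$-invariant and homogeneous of degrees $(2hd_f,2hd_g)$. It follows that $\Psi$ is a polynomial of degrees $(d_f,d_g)$. It is invariant because $\SL_r$ is connected. The degrees determine $(k,m)$, and the period map has dense image, so the homomorphism is injective.

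Conversely, let $\Psi\ne0$ be an invariant of degrees $(d_f,d_g)$. Define $\omega$, $m$ and $k$ by Table~\ref{tab}. Invariance under the centre of $\SL_r$ gives
\begin{align*}
2\mid nd_f\quad(D_n),\qquad 4\mid 3d_f+d_g\quad(E_6),\qquad 3\mid 4d_f+d_g\quad(E_7).
\end{align*}
In the three cases $m=2d_f$, $m=\frac34(d_f-d_g)\in3\bbZ$ and $m=\frac23(2d_f-d_g)\in2\bbZ$. So $R^*(m)$ is integral and $k\in\bbZ$.

Solve \eqref{eq:iso} for $\varphi$. By Proposition~\ref{prop:period}~(1), the power $\varphi^{2h}$ is a function of $(\tau,z)$ alone, and it transforms under $\Gamma$ with weight $2hk$ and index $2hm$. Using the local right inverses, we can continue $\varphi$ along every path which avoids the intersections of mirrors. These have codimension two, so $\varphi$ extends to a holomorphic function on $\bbH\times\bbC^8$ if the rank is $8$, and in general on $\bbH\times\bbC^n$.

This function satisfies \eqref{eq:ell}, \eqref{eq:mod} and $W$-invariance up to a character of $\Gamma$. Near pairs of types (b) and (c), all factors of \eqref{eq:iso} other than $\varphi$ are single-valued. Hence the character is trivial on the reflections and on $\tau\mapsto\tau+1$. Their conjugates generate $\Gamma$, so the character is trivial. As $\varphi$ is a non-zero entire solution of \eqref{eq:ell}, we have $m\ge0$. Finally, the right inverse at $q=0$ shows that $\varphi$ stays bounded as $q\to0$ for $z$ in an open set. So no negative powers of $q$ occur, and $\varphi$ is a weak Jacobi form which maps to $\Psi$.
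\end{proof}

\begin{cor}
For $R=D_n,E_6,E_7$ the ring $J^{R^*,W}_{*,*}$ is finitely generated. Its subring of forms with $k=-nm/2$ is the ring of invariants of a binary form of degree $n$, of a cubic surface and of a plane quartic, respectively.
\end{cor}
\begin{proof}
The first statement follows from Hilbert's finiteness theorem. The second holds because $\omega=0$ is equivalent to $d_g=0$.
\end{proof}

\begin{rem}
The invariants of a cubic surface are generated in degrees $8$, $16$, $24$, $32$, $40$ and $100$ \cite[Section~9.4]{Dol}. Hence the $W(E_6)$-invariant forms for $E_6^*$ of weight $-3m$ are generated by six forms, of indices $6$, $12$, $18$, $24$, $30$ and $75$. In all three cases the discriminant corresponds to $\Phi_R^2$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{EZ} M.~Eichler and D.~Zagier, \emph{The Theory of Jacobi Forms}, Progr. Math. 55, Birkh\"auser, 1985.
\bibitem{Wir} K.~Wirthm\"uller, ``Root systems and Jacobi forms,'' Compositio Math. 82 (1992) 293--354.
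\bibitem{WangE8} H.~Wang, ``Weyl invariant $E_8$ Jacobi forms,'' arXiv:1801.08462.
\bibitem{SW} K.~Sun and H.~Wang, ``Weyl invariant $E_8$ Jacobi forms and $E$-strings,'' Commun. Number Theory Phys. 17 (2023).
\bibitem{Sakai} K.~Sakai, ``The ring of Weyl invariant $E_8$ Jacobi forms,'' arXiv:2410.12907.
\bibitem{WW} H.~Wang and B.~Williams, ``On weak Jacobi forms of rank two,'' arXiv:2102.11190.
\bibitem{SWLeech} K.~Sun and H.~Wang, ``Conway invariant Jacobi forms on the Leech lattice,'' arXiv:2111.10999.
\bibitem{LWZ} J.~Li, H.~Wang and B.~Zhang, ``Free modules of vector-valued modular forms and applications to Jacobi forms,'' arXiv:2610.39270.
\bibitem{LW} J.~Li and H.~Wang, ``On the vanishing order of Jacobi forms at infinity,'' arXiv:2506.16083.
\bibitem{Ber} B.~Berndtsson, ``Curvature of vector bundles associated to holomorphic fibrations,'' Ann. of Math. 169 (2009) 531--560.
\bibitem{EL} L.~Ein and R.~Lazarsfeld, ``Singularities of theta divisors and the birational geometry of irregular varieties,'' J. Amer. Math. Soc. 10 (1997) 243--258.
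\bibitem{Sko} H.~Skoda, ``Estimations $L^2$ pour l'op\'erateur $\bar\partial$ et applications arithm\'etiques,'' in Lecture Notes in Math. 578, Springer, 1977.
\bibitem{Ven} B.~B.~Venkov, ``Even unimodular 24-dimensional lattices,'' Chapter~18 of J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere Packings, Lattices and Groups}, Springer, 1988.
\bibitem{Loo} E.~Looijenga, ``Rational surfaces with an anti-canonical cycle,'' Ann. of Math. 114 (1981) 267--322.
\bibitem{Mer} J.-Y.~M\'erindol, ``Les singularit\'es simples elliptiques, leurs d\'eformations, les surfaces de Del Pezzo et les transformations quadratiques,'' Ann. Sci. \'Ecole Norm. Sup. 15 (1982) 17--44.
\bibitem{SakaiEn} K.~Sakai, ``$E_n$ Jacobi forms and Seiberg--Witten curves,'' Commun. Number Theory Phys. 13 (2019) 53--80.
\bibitem{CGL} E.~Colombo, B.~van Geemen and E.~Looijenga, ``Del Pezzo moduli via root systems,'' in Progr. Math. 269, Birkh\"auser, 2009.
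\bibitem{Gan} T.~Gannon, ``The theory of vector-valued modular forms for the modular group,'' in \emph{Conformal Field Theory, Automorphic Forms and Related Topics}, Springer, 2014.
\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.
\bibitem{Muk} S.~Mukai, ``Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves,'' Nagoya Math. J. 81 (1981) 153--175.
\bibitem{Hac} C.~D.~Hacon, ``Divisors on principally polarized abelian varieties,'' Compositio Math. 119 (1999) 321--329.
\bibitem{Del} P.~Deligne, ``Th\'eorie de Hodge II,'' Publ. Math. IH\'ES 40 (1971) 5--57.
\bibitem{Kol} J.~Koll\'ar, ``Higher direct images of dualizing sheaves I,'' Ann. of Math. 123 (1986) 11--42.
\bibitem{Dol} I.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.
\end{thebibliography}

\end{document}
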